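\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[$p$-adic Massey products]{$p$-adic Massey products and absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

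\begin{abstract}
Let $p$ be a prime number. We prove that absolute Galois groups satisfy no non-trivial lifting law for unipotent $p$-adic representations, even if one considers only fields containing $\dbC$. In particular, the Massey vanishing property with coefficients in $\dbQ_p$ fails in every length $n\geq3$. All lengths already occur over one field of transcendence degree $2$ over an algebraically closed field. We also show that $\dbF_p$ is the only finite or $p$-adic coefficient field for which triple Massey products in Galois cohomology are never essential.
\end{abstract}

\maketitle

Massey products were brought into Galois theory in order to find properties which distinguish absolute Galois groups $G_F$ from general profinite groups. Given a coefficient field $\Lambda$ and $\chi_1,\ldots,\chi_n\in H^1(G_F,\Lambda)$, the Massey product $\langle\chi_1,\ldots,\chi_n\rangle$ is a subset of $H^2(G_F,\Lambda)$. One calls it \textsl{essential} when it is non-empty and misses $0$. Following work of Hopkins and Wickelgren \cite{HoW15}, Min\'a\v c and T\^an conjectured that for $\Lambda=\dbF_p$ and $n\geq3$ this never happens. Their conjecture is known to hold in the following cases:
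\begin{enumerate}
\item[1)] $n=3$ (Matzri \cite{Mat14}, Efrat and Matzri \cite{EM17}, Min\'a\v c and T\^an \cite{MT16}, \cite{MT17});
\item[2)] $F$ is a number field (Harpaz and Wittenberg \cite{HaW23});
\item[3)] $n=4$ and $p=2$ (Merkurjev and Scavia \cite{MSa});
\item[4)] $F$ contains a root of unity of order $p$ and the maximal pro-$p$ quotient of $G_F$ is finitely generated (Pstr\k{a}gowski \cite{Pst26}, building on work of Quadrelli).
\end{enumerate}
On the other hand, Merkurjev and Scavia showed that the cochain algebra $C^\bullet(G_F,\dbF_p)$ need not be formal \cite{MSb}, and Min\'a\v c, T\^an and Tho recently disproved the conjecture for $n=4$ and $p$ odd \cite{MTT26}.

The geometric model for these questions lives in characteristic $0$. Compact K\"ahler manifolds are formal over the reals \cite{DGMS75}, and the Malcev Lie algebra of the fundamental group of any smooth complex variety is defined by relations of length at most $4$ \cite{Mor78}. When $F$ contains $\dbC$, the group $G_F$ is an inverse limit of \'etale fundamental groups of such varieties. Moreover, the obstructions found in \cite{MSb} and \cite{MTT26} are of a torsion nature. It is therefore natural to look for the restrictions on $G_F$ in continuous cohomology with coefficients in $\dbQ_p$.

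In this paper we show that no restriction of this kind exists. To state the result, let
\[
V\xrightarrow{\ \alpha\ }W\xleftarrow{\ \beta\ }U
\]
be continuous homomorphisms of topological groups. We say that a profinite group $G$ \textsl{satisfies the lifting law $(\alpha,\beta)$} if for every continuous homomorphism $\varphi\colon G\to V$ there is a continuous homomorphism $\rho\colon G\to U$ with $\beta\rho=\alpha\varphi$. The absence of essential $n$-fold Massey products is such a law, with unipotent groups $U,V,W$ (see \S\ref{sec:Massey}). So are its variants, in which one assumes only that the consecutive cup products vanish, imposes linear relations on the $\chi_i$, or allows matrix entries. A law is \textsl{trivial} if $\alpha$ factors through $\beta$; it then holds for all groups. Thus 1) is a non-trivial law for unipotent groups over $\dbF_p$.

\begin{mainthm}
Let $k$ be an algebraically closed field of characteristic $0$, and let $U,V,W$ be $p$-adic Lie groups. Suppose that $G_F$ satisfies the lifting law $(\alpha,\beta)$ for every field $F\supseteq k$. Then the restriction of $\alpha$ to some open subgroup of $V$ factors through $\beta$. If $\alpha,\beta$ come from homomorphisms of unipotent algebraic groups over $\dbQ_p$, then the law is trivial.
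\end{mainthm}

The fields in the proof have infinite transcendence degree. For Massey products we can do with much smaller fields, and can transfer a prescribed product from a pro-$p$ group to an absolute Galois group.

\begin{thmA}
Let $P$ be a countably based pro-$p$ group such that the torsion subgroup of $P^\ab$ has finite exponent. There are an algebraically closed field $k\subseteq\dbC$, an algebraic extension $F$ of $k(x,y)$, and an epimorphism $G_F\to P$, such that every essential Massey product of linearly independent elements of $H^1(P,\dbQ_p)$ remains essential in $G_F$. For a suitable $P$, the group $G_F$ has essential $n$-fold Massey products with coefficients in $\dbQ_p$ for all $n\geq3$.
\end{thmA}

This applies to every finitely generated pro-$p$ group $P$. The transcendence degree is optimal, since in transcendence degree at most $1$ over $k$ the group $G_F$ is projective. As a formal differential graded algebra has no essential Massey products, $C^\bullet(G_F,\dbQ_p)$ is not formal in general.

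For triple products a finitely generated extension of $\dbC$ suffices, and the same example shows that the theorem of \cite{EM17} does not survive any finite extension of the coefficient field.

\begin{thmB}
Let $\Lambda\neq\dbF_p$ be a finite extension of $\dbF_p$ or of $\dbQ_p$, let $E$ be a complex elliptic curve, and let $F=\dbC(E\times E)$. There are $a,b\in H^1(G_F,\Lambda)$ such that $\langle a,a,b\rangle$ is essential.
\end{thmB}

All three proofs rest on one observation. Over an algebraically closed ground field, an inertia group commutes with its decomposition group. So if the decomposition groups have large image under a representation, then the representation has very little ramification. A finite Galois extension of a function field has many split primes, so this says little modulo $p$. With $p$-adic coefficients, however, a subgroup of finite index is as good as the whole group. The needed properties are isolated in the notion of a \textsl{rigid extension} (\S\ref{sec:rigid}). For the same reason, our methods do not apply to $\Lambda=\dbF_p$, and we do not decide the original conjecture in any of the lengths $n\geq5$ left open in \cite{MTT26}.

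Several ingredients are borrowed. The fields of Example \ref{ex:polynomial} are of the type used by Waterhouse \cite{Wat74} to realize profinite groups as Galois groups. Proposition \ref{prop:central} adapts the standard computation of negligible classes of degree $2$ by transgression, for which see Merkurjev and Scavia \cite{MSc}. The surfaces in \S\ref{sec:surfaces} are built from the varieties of Godeaux and Serre \cite{Ser58}. Massey products with finite coefficients other than $\dbF_p$ were considered earlier in \cite[\S7]{HaW23}.

\section{Massey products}
\label{sec:Massey}
Throughout, homomorphisms of topological groups are continuous. Let $\Lambda$ be a finite extension of $\dbF_p$ or of $\dbQ_p$, with its usual topology, and let the profinite group $G$ act trivially on it. We write $C^\bullet(G,\Lambda)$ for the algebra of continuous cochains and $H^\bullet(G,\Lambda)$ for its cohomology.

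A \textbf{defining system} on $\chi_1,\ldots,\chi_n\in H^1(G,\Lambda)=\Hom(G,\Lambda)$ is a family of $1$-cochains $c_{ij}$, for $1\leq i\leq j\leq n$ and $(i,j)\neq(1,n)$, with
\[
c_{ii}=\chi_i,\qquad \partial c_{ij}=\sum_{r=i}^{j-1}c_{ir}\cup c_{r+1,j}.
\]
Its \textbf{value} is the class of the $2$-cocycle $\sum_{r=1}^{n-1}c_{1r}\cup c_{r+1,n}$, and the \textbf{Massey product} $\langle\chi_1,\ldots,\chi_n\rangle$ is the set of all values. In particular, $\langle\chi_1,\chi_2,\chi_3\rangle\neq\emptyset$ exactly when $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$.

Let $\dbU_{n+1}(\Lambda)$ be the group of upper unitriangular matrices of size $n+1$. Its center consists of the matrices which differ from the identity only in the entry $(1,n+1)$, and we write $\bar\dbU_{n+1}(\Lambda)$ for the quotient by the center. The \textbf{superdiagonal} of a homomorphism $\rho$ into either group is $(\rho_{12},\rho_{23},\ldots,\rho_{n,n+1})$. On setting $\rho_{i,j+1}=(-1)^{j-i}c_{ij}$, the equations above become the rule for matrix multiplication. This gives:

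\begin{prop}[Dwyer \cite{Dwy75}]
\label{prop:Dwyer}
The defining systems on $\chi_1,\ldots,\chi_n$ correspond bijectively to the homomorphisms $G\to\bar\dbU_{n+1}(\Lambda)$ with superdiagonal $(\chi_1,\ldots,\chi_n)$. A defining system has value $0$ if and only if its homomorphism lifts to $\dbU_{n+1}(\Lambda)$.
\end{prop}

Hence $G$ has no essential $n$-fold Massey product if and only if it satisfies the lifting law
$\bar\dbU_{n+1}(\Lambda)\to\Lambda^n\leftarrow\dbU_{n+1}(\Lambda)$.

\begin{exam}
\label{ex:all lengths}
Let $P=\prod_{n\geq3}\bar\dbU_{n+1}(\dbZ_p)$. It is a countably based pro-$p$ group, and $P^\ab=\prod_n\dbZ_p^n$ is torsion-free. Let $\chi_1,\ldots,\chi_n$ be the superdiagonal of the projection to the $n$th factor. These characters are linearly independent over $\dbQ_p$, and $\langle\chi_1,\ldots,\chi_n\rangle\neq\emptyset$.

Suppose that $\rho\colon P\to\dbU_{n+1}(\dbQ_p)$ has the same superdiagonal. Let $g_1,\ldots,g_n$ be the standard generators of the $n$th factor. Their iterated commutator $[g_1,[g_2,\ldots,[g_{n-1},g_n]\ldots]]$ is trivial, but the entry $(1,n+1)$ of its image under $\rho$ is $\pm1$. This is absurd, so the product is essential.
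\end{exam}

\begin{lem}
\label{lem:centralizer}
Let $\rho\colon D\to\dbU_{n+1}(\Lambda)$ be a homomorphism whose superdiagonal $\chi_1,\ldots,\chi_n$ is linearly independent. Then every $g\in\dbU_{n+1}(\Lambda)$ which commutes with $\rho(D)$ is central.
\end{lem}
\begin{proof}
Let $1\leq d<n$, and assume inductively that $g_{ij}=0$ for $0<j-i<d$. Comparing the entries $(i,i+d+1)$ of $g\rho(h)$ and $\rho(h)g$ for $h\in D$, we get
\[
g_{i,i+d}\,\chi_{i+d}=g_{i+1,i+d+1}\,\chi_i,\qquad 1\leq i\leq n-d.
\]
By the independence, $g_{ij}=0$ also for $j-i=d$.
\end{proof}

\section{Cohomological and valuation-theoretic preliminaries}
A continuous cochain on a profinite group $G$ has compact image, so $H^2(G,\dbQ_p)=H^2(G,\dbZ_p)\otimes\dbQ$. Further, with $q$ ranging over the powers of $p$, there is an exact sequence \cite[Th.~2.7.5]{NSW08}
\begin{equation}
\label{eq:lim1}
0\to{\varprojlim}^1H^1(G,\dbZ/q)\to H^2(G,\dbZ_p)\to\varprojlim H^2(G,\dbZ/q)\to0.
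\end{equation}

\begin{lem}
\label{lem:separated}
Let $P$ be a pro-$p$ group, let $e$ be a power of $p$ which kills the torsion subgroup of $P^\ab$, and set $X=\Hom(P,\dbQ_p/\dbZ_p)$.
\begin{enumerate}
\item[(a)] The group $eX$ is divisible.
\item[(b)] The map $H^2(P,\dbZ_p)\to\varprojlim H^2(P,\dbZ/q)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad The group $eX$ is the Pontryagin dual of the torsion-free group $P^\ab/P^\ab[e]$.

(b) \quad We have $H^1(P,\dbZ/q)=X[q]$. By (a), the image of $H^1(P,\dbZ/q')$ in it is $X[q]\cap eX$ for all $q'\geq eq$. So the Mittag-Leffler condition holds, and the left term of (\ref{eq:lim1}) vanishes.
\end{proof}

For the rest of this section let $F$ be an extension of an algebraically closed field $k$ of characteristic $0$.

\begin{lem}
\label{lem:inertia}
Let $w$ be a valuation on $\bar F$ which is trivial on $k$, and let $I_w\leq D_w\leq G_F$ be its inertia and decomposition groups.
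\begin{enumerate}
\item[(a)] $I_w$ is central in $D_w$.
\item[(b)] Let $F\subseteq L\subseteq\bar F$ and let $f\in L^\times$ satisfy $w(f)\notin p\,w(L^\times)$. Then the Kummer character $G_L\to\mu_p$ of $f$ is non-trivial on $I_w\cap G_L$.
\end{enumerate}
\end{lem}
\begin{proof}
We refer to \cite[Ch.~5]{EP05} for ramification theory. The residue characteristic is $0$, so there is a $D_w$-equivariant isomorphism
\[
I_w\cong\Hom\bigl(w(\bar F^\times)/w(F^\times),\mu\bigr),
\]
where $\mu\subseteq k^\times$ is the group of all roots of unity. As $D_w$ acts trivially on the right-hand side, we get (a). For (b), the inertia field of $w$ over $L$ has value group $w(L^\times)$, so it contains no $p$th root of $f$.
\end{proof}

\begin{lem}
\label{lem:unramified}
Let $F\subseteq L\subseteq\bar F$, and let $\psi$ be a homomorphism from $G_L$ to a pro-$p$ group. Suppose that for every $f\in L^\times\setminus(L^\times)^p$ there is a valuation $w$ as above with $w(f)\notin p\,w(L^\times)$ and $\psi(I_w\cap G_L)=1$. Then $\psi$ is trivial.
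\end{lem}
\begin{proof}
Otherwise $\psi(G_L)$ has a quotient of order $p$. Hence the Kummer character of some $f\notin(L^\times)^p$ factors through $\psi$, contrary to Lemma \ref{lem:inertia}(b).
\end{proof}

\section{A triple product on an abelian surface}
In this section we prove Theorem B. Put $A=E\times E$ and $F=\dbC(A)$. The singular cohomology ring $H^\bullet(A,\Lambda)$ is the exterior algebra on
\[
H^1(A,\Lambda)=H^1(E,\Lambda)\otimes\Lambda^2.
\]
We view the elements of $H^1(A,\Lambda)$ as characters of $G_F$ which are unramified on $A$. Let $O=\Lambda$ if $\Lambda$ is finite, and let $O$ be the ring of integers of $\Lambda$ otherwise. Since $\Lambda\neq\dbF_p$, we may choose $\lambda\in O$ outside the prime field ($\dbF_p$ or $\dbQ$) of $\Lambda$. We take a basis $\xi,\eta$ of $H^1(E,\dbZ)$ and set
\[
\epsilon=(1,\lambda),\qquad a=\xi\otimes\epsilon,\qquad b=\eta\otimes\epsilon.
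\]

\begin{lem}
\label{lem:defined}
The Massey product $\langle a,a,b\rangle\subseteq H^2(G_F,\Lambda)$ is non-empty.
\end{lem}
\begin{proof}
The characters $a,b$ factor through the \'etale fundamental group $\hat\dbZ^4$ of $A$, whose cohomology ring is $H^\bullet(A,\Lambda)$. In this ring $a\cup a=0$. Let $p_1,p_2,s\colon A\to E$ be the two projections and the addition map. Then
\[
a\cup b=\bigl((1-\lambda)p_1^*+(\lambda^2-\lambda)p_2^*+\lambda s^*\bigr)(\xi\cup\eta).
\]
The class $\xi\cup\eta$ vanishes on the projective group $G_{\dbC(E)}$. Hence $a\cup b$ vanishes on $G_F$.
\end{proof}

Call an irreducible curve $C\subseteq A$ \textbf{degenerate} if its class in $H^2(A,\Lambda)$ satisfies $[C]\cup v=0$ for some non-zero $v\in\Lambda a+\Lambda b$.

\begin{lem}
\label{lem:degenerate}
The class $a\cup b\in H^2(A,\Lambda)$ is not a linear combination of classes of degenerate curves.
\end{lem}
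\begin{proof}
We extend scalars to the algebraic closure $\bar\Lambda$, and choose an abstract field automorphism $\tau$ of $\bar\Lambda$ with $\tau\lambda\neq\lambda$. It acts on $H^\bullet(A,\dbZ)\otimes\bar\Lambda$ and fixes the classes of curves. Put $B=\bar\Lambda a+\bar\Lambda b$. As $\epsilon,\tau\epsilon$ are linearly independent, $H^1(A,\bar\Lambda)=B\oplus\tau B$.

If $[C]\cup v=0$ with $0\neq v\in B$, then also $[C]\cup\tau v=0$. Therefore $[C]$ is a multiple of $v\cup\tau v$, and it lies in the middle summand of
\[
H^2(A,\bar\Lambda)={\textstyle\bigwedge^2}B\ \oplus\ (B\otimes\tau B)\ \oplus\ {\textstyle\bigwedge^2}\tau B.
\]
But $a\cup b$ is a non-zero element of the first summand.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:defined} and Proposition \ref{prop:Dwyer}, we must show that there is no $\rho\colon G_F\to\dbU_4(\Lambda)$ with superdiagonal $(a,a,b)$. Suppose that there is one. Let $\Sigma$ be the set of irreducible curves $C\subseteq A$ such that $\rho_{24}$ does not vanish on some inertia group of $C$.

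We claim that every $C\in\Sigma$ is degenerate. Take $g$ in such an inertia group with $\rho_{24}(g)\neq0$. Then $a(g)=b(g)=0$. By Lemma \ref{lem:inertia}(a), $g$ commutes with every $h$ in the decomposition group, and comparison of the entries $(1,4)$ gives
\[
\rho_{13}(g)b(h)=a(h)\rho_{24}(g).
\]
Let $\nu\colon\tilde C\to A$ be the normalization of $C$. The decomposition group maps onto the \'etale fundamental group of $\tilde C$. So the non-zero class $v=\rho_{24}(g)a-\rho_{13}(g)b$ satisfies $\nu^*v=0$. Hence $[C]\cup v=\nu_*\nu^*v=0$, as claimed.

Choose $0\neq c\in O$ such that $c\rho_{24}$ has values in $O$. For every power $q$ of $p$, the functions $a$, $cb$, $c\rho_{24}$ are the entries of a homomorphism $G_F\to\dbU_3(O/qO)$. It is ramified only along a finite union $Z$ of curves from $\Sigma$. By purity of the branch locus it factors through the fundamental group of $A\setminus Z$. Thus $a\cup cb$ vanishes in $H^2(A\setminus Z,O/qO)$, and so its class in $H^2(A,O/qO)$ is a combination of the classes of the components of $Z$.

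Submodules of $H^2(A,O)$ are $p$-adically closed, and $q$ was arbitrary. Hence $a\cup cb$ lies in the span of the classes $[C]$, $C\in\Sigma$. This contradicts Lemma \ref{lem:degenerate}.
\end{proof}

\section{Rigid extensions}
\label{sec:rigid}
Let $k$ be an algebraically closed field of characteristic $0$.

\begin{defin}
\label{def:rigid}
Let $F\supseteq k$, and let $L/F$ be a Galois extension whose Galois group $P$ is pro-$p$. We call $L/F$ \textbf{rigid} if:
\begin{enumerate}
\item[(i)] for every $f\in L^\times\setminus(L^\times)^p$ there is a valuation $w$ on $L$, trivial on $k$ and fixed by an open subgroup of $P$, such that $w(f)\notin p\,w(L^\times)$;
\item[(ii)] for every power $q$ of $p$, every $P$-invariant coset in $L^\times/(L^\times)^q$ contains an element $f$ with $\sigma f/f\in k^\times$ for all $\sigma\in P$.
\end{enumerate}
\end{defin}

Recall that if a profinite group $P$ acts faithfully on a field $L$ with open stabilizers, then $L/L^P$ is Galois with group $P$ \cite{Wat74}.

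\begin{exam}
\label{ex:polynomial}
Let a pro-$p$ group $P$ act faithfully on a set $S$, with open stabilizers. Let $L=k(x_s\mid s\in S)$ be the field of rational functions and let $F=L^P$. Then $L/F$ is rigid. Indeed, $k^\times$ is divisible, and $L^\times/k^\times$ is the free abelian group on the irreducible polynomials up to scalars. A polynomial involves only finitely many variables, so its stabilizer is open. Hence (i) holds with the valuations of the irreducible polynomials. For (ii) take a representative in which all exponents lie in $\{0,\ldots,q-1\}$.
\end{exam}

\begin{prop}
\label{prop:central}
Let $L/F$ be a rigid extension with group $P$, and let $e$ be a power of $p$ which kills the torsion subgroup of $P^\ab$. Then $e$ kills the kernel of $\Inf\colon H^2(P,\dbZ_p)\to H^2(G_F,\dbZ_p)$. In particular, $\Inf\colon H^2(P,\dbQ_p)\to H^2(G_F,\dbQ_p)$ is injective.
\end{prop}
\begin{proof}
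By Lemma \ref{lem:separated}(b), it is enough to prove the first assertion with coefficients in $\dbZ/q\cong\mu_q$. Kummer theory and the five-term sequence give an exact sequence
\[
F^\times\to\bigl(L^\times/(L^\times)^q\bigr)^P\to H^2(P,\dbZ/q)\xrightarrow{\Inf}H^2(G_F,\dbZ/q).
\]
Represent an invariant coset by $f$ as in Definition \ref{def:rigid}(ii). Then $\theta(\sigma)=\sigma f/f$ is a character $P\to\mu_{p^\infty}$. By Lemma \ref{lem:separated}(a), $\theta^e=\kappa^q$ for another such character $\kappa$. Hilbert's Theorem 90 gives $g\in L^\times$ with $\kappa(\sigma)=\sigma g/g$. Then $f^e/g^q\in F^\times$. So $e$ kills the cokernel of the first map, as required.
\end{proof}

\begin{thm}
\label{thm:transfer}
Let $L/F$ be a rigid extension with group $P$, and assume that the torsion subgroup of $P^\ab$ has finite exponent. Let $\chi_1,\ldots,\chi_n\in H^1(P,\dbQ_p)$ be linearly independent. If $\langle\chi_1,\ldots,\chi_n\rangle$ is essential in $P$, then $\langle\Inf\chi_1,\ldots,\Inf\chi_n\rangle$ is essential in $G_F$.
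\end{thm}
\begin{proof}
A defining system on $P$ inflates to $G_F$, so the latter product is non-empty. Suppose that it contains $0$. Then there is $\rho\colon G_F\to\dbU_{n+1}(\dbQ_p)$ with superdiagonal $(\Inf\chi_i)_i$. Its image is compact, and therefore pro-$p$. Let $\bar\rho$ be its reduction modulo the center.

Let $w$ be a valuation as in Definition \ref{def:rigid}(i), extended to $\bar F$. The image of $D_w$ in $P$ is the stabilizer of $w|_L$, which is open. A non-zero homomorphism $P\to\dbQ_p$ is non-zero on every open subgroup. Hence the $\chi_i$ remain linearly independent on $D_w$. Lemmas \ref{lem:inertia}(a) and \ref{lem:centralizer} now show that $\bar\rho(I_w)=1$. By Lemma \ref{lem:unramified}, $\bar\rho(G_L)=1$.

Thus $\bar\rho$ comes from a defining system on $P$. Its value inflates to $0$, because $\bar\rho$ lifts to $\rho$. By Proposition \ref{prop:central} the value is itself $0$, a contradiction.
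\end{proof}

\section{Rigid extensions in transcendence degree two}
\label{sec:surfaces}
We use the following facts on smooth complex projective varieties.
\begin{enumerate}
\item[(GS)] For every finite group $Q$ there is a linear representation of $Q$ whose projective space contains a smooth $Q$-stable complete intersection of dimension $3$ on which $Q$ acts freely \cite[Prop.~15]{Ser58}.
\item[(L)] Let $Y$ be a smooth ample divisor in $T$. If $\dim Y\geq2$, then $\pi_1(Y)\cong\pi_1(T)$, and $H^2(T,\dbZ)\to H^2(Y,\dbZ)$ is injective with torsion-free cokernel. If $\dim Y\geq3$, then $\Pic(T)\cong\Pic(Y)$ \cite[\S3.1]{Laz04}.
\item[(NL)] Let $\mathcal A$ be a very ample line bundle on a threefold $T$ such that $K_T\otimes\mathcal A$ is globally generated. Then $\Pic(T)\cong\Pic(X)$ for a very general $X\in|\mathcal A|$ \cite[Th.~1]{RS09}.
\end{enumerate}
When $T$ is simply connected, $\Pic(T)$ is a subgroup of the torsion-free group $H^2(T,\dbZ)$, and the quotient is torsion-free by the Lefschetz theorem on $(1,1)$-classes.

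Let $P$ be a countably based pro-$p$ group. Choose open normal subgroups $P=P_0\geq P_1\geq\cdots$ with trivial intersection, and put $Q_r=P/P_r$.

\begin{lem}
\label{lem:tower}
There are smooth complex projective surfaces $Y_r$ with free $Q_r$-actions, $P$-equivariant surjective morphisms
\[
\dbP^2=Y_0\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots,
\]
and countable algebraically closed fields $k_0\subseteq k_1\subseteq\cdots\subseteq\dbC$, such that the data up to $Y_r$ are defined over $k_r$, and:
\begin{enumerate}
\item[(a)] $Y_r$ is simply connected;
\item[(b)] every $P$-invariant class in $\Pic(Y_r)$ comes from $\Pic(Y_r/Q_r)$;
\item[(c)] every prime divisor of $Y_r$ defined over $k_r$ pulls back to a prime divisor of $Y_{r+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with $k_0=\bar\dbQ$. Suppose that $Y_r$ and $k_r$ have been constructed. Let $Q=Q_{r+1}$ and let $Z$ be a threefold as in (GS). By (L), $Z$ is simply connected and $\Pic(Z)$ is generated by the $Q$-linearized bundle $\mathcal O(1)$. The group $Q$ acts freely on the simply connected fivefold $T=Y_r\times Z$, and $\Pic(T)=\Pic(Y_r)\times\Pic(Z)$. By (b) for $Y_r$, every invariant class in $\Pic(T)$ admits a $Q$-linearization, and so comes from $\Pic(T/Q)$.

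Choose a sufficiently ample line bundle $\mathcal A$ on $T/Q$. We cut successively by very general members of the linear systems of $\mathcal A$ and of its restrictions, to obtain smooth varieties
\[
T/Q\supset X_4\supset X_3\supset X_2,\qquad\dim X_i=i.
\]
By (L) and (NL), $\Pic(T/Q)\cong\Pic(X_2)$. Let $Y_{r+1}$ be the preimage of $X_2$ in $T$. It is cut out by three successive smooth ample divisors. Hence it meets every fiber of $T\to Y_r$, it satisfies (a), and $H^2(T,\dbZ)\to H^2(Y_{r+1},\dbZ)$ is injective with torsion-free cokernel.

For (b), let $M\in\Pic(Y_{r+1})$ be invariant. Then $|Q|M$ is the pullback of the norm of $M$ in $\Pic(X_2)$, so it comes from $\Pic(T)$. Since both $H^2(Y_{r+1},\dbZ)/H^2(T,\dbZ)$ and $H^2(T,\dbZ)/\Pic(T)$ are torsion-free, $M$ itself is the restriction of a class in $\Pic(T)$. By the injectivity this class is invariant. It therefore comes from $T/Q$, and $M$ comes from $X_2$.

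For (c), let $D$ be a prime divisor of $Y_r$ defined over $k_r$. The morphism $D\times Z\to T/Q$ is finite, and its source is integral of dimension $4$. By Bertini's theorems, for general choices the scheme-theoretic preimages of $X_4,X_3,X_2$ in $D\times Z$ are integral. The last of them is the pullback of $D$ to $Y_{r+1}$. There are only countably many $D$, so very general choices work for all of them at once.

Finally, we take $k_{r+1}\supseteq k_r$ large enough to define the new data.
\end{proof}

\begin{prop}
\label{prop:surfaces}
There are an algebraically closed field $k\subseteq\dbC$, an algebraic extension $F$ of $k(x,y)$, and a rigid extension $L/F$ with group $P$.
\end{prop}
\begin{proof}
Put $k=\bigcup_rk_r$, $L=\bigcup_rk_r(Y_r)$, and $F=L^P$. Then $\Gal(L/F)=P$, and $F$ is algebraic over $k(Y_0)=k(x,y)$. Below we regard $Y_r$ as a surface over $k_r$. As $k_r$ is algebraically closed, its Picard group is still torsion-free and satisfies Lemma \ref{lem:tower}(b).

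To verify (i), let $f\in k_r(Y_r)^\times$ not be a $p$th power in $L$. Since $\Pic(Y_r)$ is torsion-free, $f$ has order prime to $p$ along some prime divisor $D$. By Lemma \ref{lem:tower}(c), the successive pullbacks of $D$ are prime divisors. Their normalized valuations are therefore compatible, and define a valuation $w\colon L^\times\to\dbZ$. It is fixed by $P_r$, and $p\nmid w(f)$.

To verify (ii), let $f$ represent an invariant coset modulo $q$th powers. The orbit of $f$ is finite. So for large $r$ the function $f$ lies in $k_r(Y_r)$, and all quotients $\sigma f/f$ are $q$th powers in this field. Write $\divi(f)=\Delta+q\Delta'$, where the coefficients of $\Delta$ lie in $\{0,\ldots,q-1\}$. Then $\Delta$ is invariant. Hence so is the class $q[\Delta']=-[\Delta]$, and therefore also $[\Delta']$. By Lemma \ref{lem:tower}(b), the divisor $\Delta'+\divi(g)$ is invariant for some $g$. Now $fg^q$ has an invariant divisor, so $P$ multiplies it by constants.
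\end{proof}

Theorem A follows from Proposition \ref{prop:surfaces}, Theorem \ref{thm:transfer}, and Example \ref{ex:all lengths}.

\section{Lifting laws}
For a general lifting law, the inertia groups need not have central image. We get around this by specializing the representation until its image is as small as possible.

Let $k$ be algebraically closed of characteristic $0$, let $P$ be a finitely generated pro-$p$ group, and choose open normal subgroups $P=P_0\geq P_1\geq\cdots$ with trivial intersection. For $r\geq0$ put
\[
S_r=\coprod_{j>r}P/P_j,\qquad L_r=k(x_s\mid s\in S_r),\qquad F_r=L_r^{P_r}.
\]
By Example \ref{ex:polynomial}, $L_r/F_r$ is rigid with group $P_r$. Let $\pi_r\colon G_{F_r}\to P_r$ be the restriction map. For $r'>r$ let $K_{r,r'}\subseteq L_r$ be the field generated over $k$ by the finitely many variables $x_s$ with $s\in S_r\setminus S_{r'}$. The group $P_{r'}$ acts trivially on it.

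\begin{lem}
\label{lem:specialization}
Let $r'>r$ and let $f$ be an irreducible polynomial in the variables of $K_{r,r'}$. There is a homomorphism $\iota\colon G_{F_{r'}}\to G_{F_r}$ such that:
\begin{enumerate}
\item[(a)] $\pi_r\iota=\pi_{r'}$;
\item[(b)] the image of $\iota$ fixes the algebraic closure of $K_{r,r'}$ pointwise;
\item[(c)] the image of $\iota$ lies in $D_w$, for some extension $w$ to $\bar F_r$ of the $f$-adic valuation of $L_r$.
\end{enumerate}
\end{lem}
\begin{proof}
In the affine space with function field $K_{r,r'}$ choose a smooth $k$-point of the hypersurface $f=0$, and local parameters $t_1=f,t_2,\ldots,t_m$ at this point. Consider
\[
\Omega=\bigcup_{M,N}M((t_m^{1/N}))\cdots((t_1^{1/N})),
\]
where $M$ ranges over the finite subextensions of $\bar F_{r'}/F_{r'}$ and $N\geq1$. This field is algebraically closed, since the characteristic is $0$. Expansion at the chosen point embeds $L_r=L_{r'}K_{r,r'}$ in $\Omega$, and we extend this to an embedding of $\bar F_r$.

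The group $G_{F_{r'}}$ acts on $\Omega$ through the coefficients, with open stabilizers. It fixes $K_{r,r'}$ and acts on $L_{r'}$ through $\pi_{r'}$. Hence it acts on $L_r$ through $\pi_{r'}$ as well. In particular it fixes $F_r$, and restriction to $\bar F_r$ gives a homomorphism $\iota$ satisfying (a).

The series with coefficients in $k$ form an algebraically closed field containing $K_{r,r'}$, which gives (b). The action preserves the $t_1$-adic valuation. This valuation restricts to the $f$-adic one on $L_r$, which gives (c).
\end{proof}

We recall some facts on $p$-adic Lie groups from \cite[Ch.~4, 8, 9]{DDMS99}. A closed subgroup of such a group is a $p$-adic Lie group, and it is open if it has the same dimension. Every $p$-adic Lie group has an open uniform pro-$p$ subgroup. A uniform group is finitely generated, and its $p$th power map is injective. Consequently, a closed subgroup $H$ of a uniform group is torsion-free and has the following property:
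\begin{equation}
\label{eq:center}
\text{if $g\in H$ centralizes an open subgroup of $H$, then $g$ is central in $H$.}
\end{equation}
Indeed, for every $h\in H$ the elements $h$ and $ghg^{-1}$ then have the same $p^j$th power for large $j$.

\begin{thm}
\label{thm:virtual}
Let $\alpha\colon P\to W$ and $\beta\colon U\to W$ be homomorphisms, where $U$ and $W$ are $p$-adic Lie groups. If $\alpha\pi_0\colon G_{F_0}\to W$ factors through $\beta$, then so does the restriction of $\alpha$ to some open subgroup of $P$.
\end{thm}
\begin{proof}
Consider the pairs $(r,\rho)$, where $r\geq0$ and $\rho\colon G_{F_r}\to U$ satisfies $\beta\rho=\alpha\pi_r$. By assumption such a pair exists. Choose one for which the compact group $H=\rho(G_{F_r})$ has minimal dimension. For every $\iota$ as in Lemma \ref{lem:specialization}, $(r',\rho\iota)$ is again such a pair. By the minimality, the image of $\rho\iota$ is open in $H$.

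\medskip

\noindent
Step 1: \textsl{We may assume that $H$ lies in a uniform group.} \quad
Let $H_0$ be an open uniform subgroup of $H$. The fixed field of $\rho^{-1}(H_0)$ is $F_r(z)$ for some $z\in\bar F_r$. For large $r'$ the element $z$ is algebraic over $K_{r,r'}$. Take $\iota$ as in Lemma \ref{lem:specialization}, for any $f$. By part (b) of the lemma, the image of $\rho\iota$ lies in $H_0$. We replace $(r,\rho)$ by $(r',\rho\iota)$, which is again minimal.

\medskip

\noindent
Step 2: \textsl{The subgroup $N=\rho(G_{L_r})$ is central in $H$.} \quad
Let $f$ be an irreducible polynomial in $L_r$. Choose $r'$ with $f\in K_{r,r'}$, and take $\iota$ and $w$ as in Lemma \ref{lem:specialization}. Then $\rho(D_w)$ contains the image of $\rho\iota$, so it is open in $H$. By Lemma \ref{lem:inertia}(a) and (\ref{eq:center}), $\rho(I_w)$ lies in the center $Z(H)$. Every element of $L_r^\times$ which is not a $p$th power has order prime to $p$ at some $f$. Hence Lemma \ref{lem:unramified} shows that $G_{L_r}\to H/Z(H)$ is trivial.

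\medskip

\noindent
Step 3: \textsl{Lifting.} \quad
The group $N$ is a torsion-free abelian pro-$p$ Lie group, so $N\cong\dbZ_p^d$ for some $d\geq0$. The homomorphism $\rho$ induces $\psi\colon P_r\to H/N$. Let $\omega\in H^2(P_r,N)$ be the class of the pullback along $\psi$ of the central extension $H\to H/N$. Since $\psi\pi_r$ lifts to $\rho$, the inflation of $\omega$ to $G_{F_r}$ is zero.

The group $P_r$ is finitely generated, so Proposition \ref{prop:central} gives a power $e$ of $p$ with $e\omega=0$. Hence $\omega$ is the image of a homomorphism $P_r\to N/eN$ under the Bockstein map. Let $P'$ be the kernel of this homomorphism. It is open in $P$, and $\omega$ restricts to $0$ on it. Thus $\psi|_{P'}$ lifts to a homomorphism $\sigma\colon P'\to H$. Finally, $\beta\rho=\alpha\pi_r$ implies that $\beta$ is trivial on $N$ and that $\beta\sigma=\alpha$ on $P'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
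Let $P$ be an open uniform subgroup of $V$. Apply the lifting law to the homomorphism $\pi_0\colon G_{F_0}\to P\leq V$. By Theorem \ref{thm:virtual}, there are an open subgroup $P'$ of $V$ and a homomorphism $\sigma\colon P'\to U$ with $\beta\sigma=\alpha|_{P'}$.

Now suppose that $\alpha,\beta$ come from homomorphisms of unipotent algebraic groups over $\dbQ_p$. The homomorphism $\sigma$ is analytic, and its differential satisfies $d\beta\circ d\sigma=d\alpha$. In characteristic $0$, unipotent groups are equivalent to finite-dimensional nilpotent Lie algebras. So $d\sigma$ is the differential of an algebraic homomorphism $\tilde\sigma\colon V\to U$, and $\beta\tilde\sigma=\alpha$.
\end{proof}

\begin{thebibliography}{DDMS99}

\bibitem[DGMS75]{DGMS75} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

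\bibitem[DDMS99]{DDMS99} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[Dwy75]{Dwy75} W. G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[EM17]{EM17} I. Efrat and E. Matzri, \emph{Triple Massey products and absolute Galois groups}, J. Eur. Math. Soc. \textbf{19} (2017), 3629--3640.

\bibitem[EP05]{EP05} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[HaW23]{HaW23} Y. Harpaz and O. Wittenberg, \emph{The Massey vanishing conjecture for number fields}, Duke Math. J. \textbf{172} (2023), 1--41.

\bibitem[HoW15]{HoW15} M. J. Hopkins and K. G. Wickelgren, \emph{Splitting varieties for triple Massey products}, J. Pure Appl. Algebra \textbf{219} (2015), 1304--1319.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

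\bibitem[Mat14]{Mat14} E. Matzri, \emph{Triple Massey products in Galois cohomology}, arXiv:1411.4146.

\bibitem[MSa]{MSa} A. Merkurjev and F. Scavia, \emph{The Massey Vanishing Conjecture for fourfold Massey products modulo $2$}, arXiv:2301.09290.

\bibitem[MSb]{MSb} A. Merkurjev and F. Scavia, \emph{Non-formality of Galois cohomology modulo all primes}, Compos. Math. \textbf{161} (2025).

\bibitem[MSc]{MSc} A. Merkurjev and F. Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, preprint, 2024.

\bibitem[MT16]{MT16} J. Min\'a\v c and N. D. T\^an, \emph{Triple Massey products vanish over all fields}, J. London Math. Soc. \textbf{94} (2016), 909--932.

\bibitem[MT17]{MT17} J. Min\'a\v c and N. D. T\^an, \emph{Triple Massey products and Galois theory}, J. Eur. Math. Soc. \textbf{19} (2017), 255--284.

\bibitem[MTT26]{MTT26} J. Min\'a\v c, N. D. T\^an and N. X. Tho, \emph{Counterexamples to the Massey Vanishing Conjecture for odd primes}, arXiv:2612.45703.

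\bibitem[Mor78]{Mor78} J. W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Pst26]{Pst26} P. Pstr\k{a}gowski, \emph{The Elementary Type Conjecture is true}, arXiv:2612.34634.

\bibitem[RS09]{RS09} G. V. Ravindra and V. Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'\i a algebraica, Mexico City, 1958, 24--53.

\bibitem[Wat74]{Wat74} W. C. Waterhouse, \emph{Profinite groups are Galois groups}, Proc. Amer. Math. Soc. \textbf{42} (1974), 639--640.

\end{thebibliography}

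\end{document}
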